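\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Cox{\hfill\square}
\def\ee{\epsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}

\begin{document}

\begin{center}
{\large\bf A short proof of slow trapping in Three's Company}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}\\
In Three's Company, agents form trios by reinforcement learning, and the past is discounted by a factor $1-x$ per round. Pemantle and Skyrms showed that, with probability bounded away from zero, every pair of agents still plays together after a time exponential in $1/x$. Their proof linearizes the mean motion and finds its spectrum by means of an association scheme. We replace this analysis by one elementary inequality, which says that the product of the normalized weights drifts upward everywhere except at its maximum. The same inequality shows that the probability may be taken arbitrarily close to~1 when $x$ is small. We also give a short proof of their sharp one-dimensional rate.

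\section{Introduction}

In a reinforcement model, an action becomes more likely each time it is taken; see~\cite{Pem07} for a survey. Such models describe learning in games~\cite{RE95} and the growth of social networks~\cite{SP00}. When old reinforcements are discounted, an action that happens to be neglected for a while may be lost for good. The process then falls into a trap, although under mild discounting it may take very long to do so.

Three's Company, introduced by Pemantle and Skyrms, displays both effects. The population eventually splits into cliques of sizes 3, 4 and 5, yet simulations with mild discounting show no splitting~\cite{PS04b}. The explanation is the main theorem of~\cite{PS04a}, an exponential lower bound on the time for which everyone plays with everyone. The proof there differentiates the mean motion at the state of equal weights and diagonalizes the derivative using a Bose--Mesner algebra. The eigenvalues yield a local quadratic Lyapunov function, to which an exit time estimate is applied. We know of no other proof. Later general results on exponentially slow absorption~\cite{FS14,Mar13} assume an interior attractor, so they would leave the stability analysis still to be done.

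Our argument rests on the following observation. Whatever the current weights, the expected reciprocal weight of a reinforced edge is at least the reciprocal of the average weight. Light edges therefore get enough reinforcement to push up the product of the normalized weights. This follows from Cauchy--Schwarz and the arithmetic--geometric mean inequality, and no linearization or eigenvalue is needed. A large negative power of the product then controls the time to trapping.

As far as we know the inequality is new, but the way it is used is not. The product of the coordinates is a classical Lyapunov function in population dynamics~\cite{HS98}, and a logarithmic potential is applied to a reinforced urn in~\cite{LL13}. Converting a drift into an exponential bound on a hitting time is standard~\cite{Haj82}, and is also done in~\cite{PS04a}. No result from these works is used in our proofs.

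The next section defines the model and states the theorem. Section~\ref{ss:one-d}, on which nothing else depends, reproves the one-dimensional result of~\cite{PS04a} without the change of measure used there. The last section proves the main theorem. It treats the actual initial weights and every $x\in(0,1)$, whereas the argument in~\cite{PS04a} is written for small $x$ and with the total weight started at its stationary value.

\section{Three's Company: the model and the theorem}

Fix $N\ge4$ agents and a number $x\in(0,1)$. Each edge $e=ij$ of the complete graph on the agents has a weight $W_t(e)$, with $W_0(e)=1$. In round $t=0,1,2,\ldots$ every agent $i$ forms a trio by {\em inviting} two others. Given the $\sigma$-field $\F_t$ generated by the earlier rounds, the $N$ choices are independent, and
\begin{equation}\label{eq:probs}
\P(i\mbox{ invites }\{j,k\}\mid\F_t)\quad\mbox{is proportional to}\quad W_t(ij)\,W_t(ik)\,.
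\end{equation}
All three edges of each trio are reinforced. Thus, if $\Delta_t(e)$ counts the trios of round $t$ that contain $e$, then
\begin{equation}\label{eq:updates}
W_{t+1}(e)=(1-x)W_t(e)+\Delta_t(e)\,.
\end{equation}

\noindent{\bf Remark:} Rule~(\ref{eq:probs}) is the one described in words in both~\cite{PS04a} and~\cite{PS04b}, and the one used in the computations that prove the theorem in~\cite[Section~4]{PS04a}. The displayed definition in those papers has a third factor $W_t(jk)$, which we take to be a misprint. With that factor, a pair that had not yet met would meet in round $t$ with probability $O((1-x)^t)$, and so with positive probability would never meet. For $N=4$ this contradicts~\cite[Theorem~2.1]{PS04a}. We make no claim about the three-factor rule.

\medskip

Two agents play together whenever one invites the other, so the following statement contains~\cite[Theorem~2.2]{PS04a}, where $N\ge6$.

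\begin{thm}\label{th:main}
For every $N\ge4$ there are $\delta,c>0$ such that, for all $x\in(0,1)$, the event
$$G_c:=\{\mbox{each agent invites each other agent in some round later than }\exp(c/x)\}$$
has probability at least $\delta$.
\end{thm}

\section{The sharp rate in one dimension}\label{ss:one-d}

Let $Q_w$, $0\le w\le1$, be probability laws supported in a common bounded interval and weakly continuous in $w$, with $Q_{1-w}$ the reflection of $Q_w$. Suppose that each $Q_w$ charges both positive and negative numbers, and has positive mean when $0<w<1/2$. A chain $X_t$ starts at a fixed $w_0\in(0,1)$. From $w$ it jumps by $x$ times a sample from $Q_w$, until the time $T_x$ at which it leaves an interval $I_x$. The intervals increase to $(0,1)$ as $x\downarrow0$, and no jump from $I_x$ leaves $[0,1]$.

Put $\phi_w(r):=\int\exp(ry)\,dQ_w(y)$. For $0<w<1/2$, let $\lambda_w$ be the positive root of $\phi_w(-\lambda)=1$. The next result is~\cite[Theorem~3.1]{PS04a}.

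\begin{thm}\label{th:rate}
As $x\downarrow0$, we have $x\log\E T_x\to C:=\int_0^{1/2}\lambda_w\,dw$.
\end{thm}

\noindent{\sc Proof:} The function $(\phi_w(r)-1)/r$, defined at $r=0$ to be the mean of $Q_w$, is jointly continuous and increases strictly in $r$ from $-\infty$ to $\infty$. Its zero $\ell(w)$ is therefore continuous in $w$. We have $\ell(1-w)=-\ell(w)$, and $\ell(w)=-\lambda_w$ on $(0,1/2)$. Moreover $\phi_w(r)<1$ for $r$ strictly between $0$ and $\ell(w)$, while $\phi_w(r)>1$ for $r>\ell(w)^+$. For $V\in C^1[0,1]$ and $f:=\exp(V/x)$, uniformly in $w\in I_x$ as $x\downarrow0$,
\begin{equation}\label{eq:step}
\E\big(f(X_{t+1})\mid X_t=w\big)=f(w)\,\big[\phi_w(V'(w))+o(1)\big]\,.
\end{equation}
We apply this to two choices of $V$, each depending on a small $\ee>0$.

First take $V(w)=\int_0^w(\ell^++\ee)$, so that $1\le f\le\exp((C+\ee)/x)$. Here $\phi_w(V'(w))>1$ on the compact set $[0,1]$. By~(\ref{eq:step}), there is an $\eta>0$ such that, for small $x$, each step before $T_x$ raises $f$ by at least $\eta$ on average. Hence $\eta\,\E T_x\le\exp((C+\ee)/x)$, and $\limsup x\log\E T_x\le C+\ee$.

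Next take $V=(1-\ee)\Lambda$, where $\Lambda(w):=\int_{1/2}^w\ell$. Let $\sigma$ be the exit time from $J:=[\ee,1-\ee]$, with $\ee$ so small that $w_0$ is interior to $J$. Let $x$ be small, so that in particular $\sigma\le T_x$. On the compact set $\{w\in J:\Lambda(w)\ge\ee\}$ we have $\phi_w(V'(w))<1$, so $f$ decreases on average. From any other point of $J$, the next value of $f$ is at most $\exp(2\ee/x)$. Thus
$$\exp(V(\ee)/x)\le\E f(X_\sigma)\le\exp(V(w_0)/x)+\exp(2\ee/x)\,\E\sigma\,.$$
Since $V(w_0)<V(\ee)$, this gives $\liminf x\log\E T_x\ge(1-\ee)\Lambda(\ee)-2\ee$. Now let $\ee\downarrow0$ in both bounds. $\Cox$

\medskip

\noindent{\bf Remark:} In urn examples $Q_0$ and $Q_1$ may be degenerate. The proof then applies on each $[b,1-b]$ with $b>0$ small, and gives the rate $\Lambda(b)$. A diagonal argument gives the rate $C$ whenever $I_x$ grows slowly enough.

\section{Proof of Theorem~\ref{th:main}}

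Write $n:=N-1$, $d:=\binom N2$ and $\mu:=3N/d$. Each round adds a total weight of $3N$, so the average edge weight $m_t$ is deterministic, with $m_0=1$ and $m_{t+1}=(1-x)m_t+\mu$. Define
$$w_t:=\frac{W_t}{m_t}\,,\qquad \Pi_t:=\prod_e w_t(e)\,,\qquad \gamma_t:=\frac{\mu}{m_{t+1}}\,.$$
The vector $w_t$ has average~1, so $\Pi_t\le1$. Dividing~(\ref{eq:updates}) by $m_{t+1}$ gives
\begin{equation}\label{eq:ratio}
\frac{\Pi_{t+1}}{\Pi_t}=\prod_e\big(1+\gamma_tu_t(e)\big)\,,\qquad\mbox{where }\ u_t(e):=\frac{\Delta_t(e)}{\mu\,w_t(e)}-1\ge-1\,.
\end{equation}
Also, $m_{t+1}\ge\mu\,(1-(1-x)^{t})/x$ and $(1-x)^t\le1/(1+tx)$, whence
\begin{equation}\label{eq:gamma}
\gamma_t\le x+1/t\qquad(t\ge1)\,.
\end{equation}

For a positive vector $w$ of average~1, let $D(w)$ be the expectation of $\sum_e\Delta(e)/w(e)$ over one round played with weights $w$. This is a continuous function of $w$, and
$$\E\Big(\sum_eu_t(e)\Bigm|\F_t\Big)=\frac{D(w_t)-3N}{\mu}\,.$$
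The first lemma is the heart of the proof.

\begin{lem}\label{lem:ineq}
$D(w)\ge3N$, and the inequality is strict unless $w\equiv1$.
\end{lem}

\noindent{\sc Proof:} Let $y_i:=n/\sum_{j\ne i}w_{ij}$ be the reciprocal of the average weight at $i$. Agent $i$ may be thought of as choosing an ordered pair $(j,k)$ with probability $w_{ij}w_{ik}/Z_i$. By Cauchy--Schwarz,
$$Z_i=\Big(\sum_{j\ne i}w_{ij}\Big)^2-\sum_{j\ne i}w_{ij}^2\le\frac{n(n-1)}{y_i^2}\,.$$
Unless $w\equiv1$, some agent has two unequal weights, and for that agent the inequality is strict. Summing over ordered triples $(i,j,k)$ of distinct agents,
\begin{align*}
n(n-1)\,D(w)&\ge\sum y_i^2\,w_{ij}w_{ik}\Big(\frac1{w_{ij}}+\frac1{w_{ik}}+\frac1{w_{jk}}\Big)
=\sum w_{ij}\,y_i^2\Big(2+\frac{w_{ik}}{w_{jk}}\Big)\\
&=\sum w_{ij}\Big(y_i^2+y_j^2+\frac12\Big[y_i^2\frac{w_{ik}}{w_{jk}}+y_j^2\frac{w_{jk}}{w_{ik}}\Big]\Big)\\
&\ge\sum w_{ij}\,(y_i^2+y_j^2+y_iy_j)\ \ge\ 3\sum w_{ij}\,(y_i+y_j-1)\,.
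\end{align*}
The first equality exchanges $j$ and $k$ in one term, and the second averages over the exchange of $i$ and $j$. The last line uses the arithmetic--geometric mean inequality, and then $\alpha^2+\alpha\beta+\beta^2\ge0$ with $\alpha=y_i-1$ and $\beta=y_j-1$. Finally, each of the sums $\sum w_{ij}y_i$, $\sum w_{ij}y_j$ and $\sum w_{ij}$ equals $Nn(n-1)$. $\Cox$

\begin{lem}\label{lem:step}
For $0<a\le1/4$ there is a $\lambda=\lambda(a,N)>0$ such that, whenever $\theta\ge1$, $\theta\gamma_t\le\lambda$ and $\Pi_t\ge a$,
$$\E\big((a/\Pi_{t+1})^\theta\mid\F_t\big)\le(a/\Pi_t)^\theta+2^{-\theta}\,.$$
\end{lem}

\noindent{\sc Proof:} If $\Pi_t>3a$, then~(\ref{eq:ratio}) gives $\Pi_{t+1}\ge(1-\lambda)^d\,\Pi_t\ge2a$ for small $\lambda$, and the left side is at most $2^{-\theta}$.

If $a\le\Pi_t\le3a$, then $w_t$ lies in a compact set of positive vectors that excludes $w\equiv1$. On this set the $u_t(e)$ are bounded, and by Lemma~\ref{lem:ineq} the conditional mean of their sum is at least some $\eta>0$. Since $\gamma_t\le\theta\gamma_t\le\lambda$, expanding~(\ref{eq:ratio}) for small $\lambda$ gives
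$$(\Pi_{t+1}/\Pi_t)^{-\theta}=1-\theta\gamma_t\sum_eu_t(e)+O\big((\theta\gamma_t)^2\big)\,,$$
with a constant depending only on $a$ and $N$. The conditional mean of this is at most~1 once $\lambda$ is small enough. $\Cox$

\begin{pr}\label{pr:stay}
Given $0<a\le1/4$ and $\ee>0$, there is a $c_0>0$ with the following property. For every sufficiently large $s$, and then for all sufficiently small $x$,
$$\P(G_{c_0}\mid\F_s)\ge1-\ee\qquad\mbox{on the event }\{\Pi_s\ge2a\}\,.$$
\end{pr}

\noindent{\sc Proof:} Take $\lambda$ from Lemma~\ref{lem:step}, and set $c_0:=\lambda/4$ and $T:=\lceil\exp(c_0/x)\rceil$. Let $s\ge2/\lambda$, and let $x\le1/s$ be so small that $T\ge s$. For $t\ge s$ the exponents
$$\theta_t:=\frac{\lambda}{x+1/t}\ \ge\ \frac\lambda2\min(t,1/x)\ \ge\ 1$$
increase with $t$, and $\theta_t\gamma_t\le\lambda$ by~(\ref{eq:gamma}).

Let $\tau$ be the first $t\ge s$ with $\Pi_t<a$. Put $Y_t:=(a/\Pi_t)^{\theta_t}$ for $s\le t<\tau$, and $Y_t:=1$ for $t\ge\tau$. When $t<\tau$ we have $Y_{t+1}\le(a/\Pi_{t+1})^{\theta_t}$, whether or not $\tau=t+1$. Lemma~\ref{lem:step} therefore gives $\E(Y_{t+1}\mid\F_t)\le Y_t+2^{-\theta_t}$ for all $t\ge s$. On $\{\Pi_s\ge2a\}$ we have $Y_s\le2^{-\theta_s}$, and so
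$$\P(\tau\le2T\mid\F_s)\le\E(Y_{2T}\mid\F_s)\le2\sum_{t=s}^{2T}2^{-\theta_t}\le2\sum_{t\ge s}2^{-\lambda t/2}+4T\,2^{-\lambda/(2x)}\,.$$
The first term on the right is below $\ee/2$ for large $s$. The second tends to~0 with $x$, because $\log2>1/2$.

While $\Pi_t\ge a$, the coordinates of $w_t$ are bounded above and away from zero, so every invitation has conditional probability at least some $q=q(a,N)>0$. Given $\F_s$, the probability that $\tau>2T$ and yet some agent fails to invite some other agent in rounds $T+1,\ldots,2T$ is thus at most $N^2(1-q)^T$. This also tends to~0 with $x$. $\Cox$

\medskip

\noindent{\sc Proof of Theorem}~\ref{th:main}: It remains to get the process started and to cover values of $x$ that are not small. One prescribed opening does both.

Agent~1 runs through his $K:=\binom n2\ge3$ possible trios in a fixed cyclic order. Every other agent begins with a fixed trio containing agent~1. In each later round he copies agent~1's previous trio if he belonged to it, and otherwise repeats his own previous trio. For a multiple $s\ge2K$ of $K$, let $A$ be the event that this script is followed in rounds $0,\ldots,s-1$.

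Every trio in the script contains agent~1, so every edge at agent~1 is reinforced in every round. Each prescribed invitation after round~0 therefore uses two edges that have just been reinforced, and these have weight at least~1. No weight exceeds $2Ns$ up to time $s$. Hence, for every $x\in(0,1)$,
$$\P(A)\ge p:=\big(K(2Ns)^2\big)^{-Ns}\,.$$

On $A$, each edge is reinforced at least $s/K$ times before time $s$. If $x\le1/s$, then $(1-x)^s\ge1/4$, so $W_s(e)\ge s/(4K)$ and $w_s(e)\ge1/(8NK)$. Thus $\Pi_s\ge2a$, where $a:=\frac12(8NK)^{-d}$ does not depend on $s$. Applying Proposition~\ref{pr:stay} with this $a$ and $\ee=1/2$, we can fix $c_0$, $s$ and $x_0\in(0,1/s]$ so that $\P(G_{c_0})\ge p/2$ for all $x\le x_0$.

On $A$, moreover, each agent invites each other agent in one of the rounds $K,\ldots,2K-1$. For $x>x_0$ these rounds are later than $\exp(x_0/x)$, which is less than~3, so $\P(G_{x_0})\ge p$. The theorem follows with $\delta:=p/2$ and $c:=\min(c_0,x_0)$. $\Cox$

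\medskip

\noindent{\bf Remark:} Because Lemma~\ref{lem:ineq} holds for all weights, it gives more than the theorem asks: {\em for every $\ee>0$ there is a $c>0$ such that $\P(G_c)\ge1-2\ee$ for all small $x$.} To see this, first run the model with $x=0$. Since $0\le\Delta_t(e)\le N$,
$$\log\frac{W_{t+1}(e)}{W_t(e)}\ge\frac{\Delta_t(e)}{W_{t+1}(e)}\ge\frac{\Delta_t(e)}{W_t(e)}-N\Big(\frac1{W_t(e)}-\frac1{W_{t+1}(e)}\Big)\,.$$
By Lemma~\ref{lem:ineq}, $\E\sum_e\Delta_t(e)/W_t(e)\ge d\mu/m_t\ge d\log(m_{t+1}/m_t)$. Summing over $e$ and $t<s$ gives $\E\log(1/\Pi_s)\le Nd$ for every $s$. For fixed $s$ this expectation is continuous in $x$, so it is at most $Nd+1$ for small $x$. Markov's inequality now gives $\P(\Pi_s<2a)\le\ee$ for an $a$ depending only on $N$ and $\ee$, and Proposition~\ref{pr:stay} completes the argument.

\end{document}
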